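# Hyperfine structure and masses of charmed hybrid baryons from QCD sum rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We recalculate the QCD sum rules for charmed hybrid baryons in heavy quark effective theory. Yang, Luo, Chen and Chen classified twenty-eight currents and analysed seven. For all twenty-eight we obtain the static, kinetic and chromomagnetic correlators in closed form through dimension six. The chromomagnetic correlator includes its perturbative term, which was missing, and we remove from it the transitions to ordinary baryons. The splitting of the $\Sigma_{cg}(1/2^+,3/2^+)$ doublet falls from $2.16$ GeV to $0.3\pm0.2$ GeV, and its masses become $3.9\pm0.6$ GeV and $4.1\pm0.6$ GeV. In all six positive-parity doublets the state of lower spin is the lighter one. We also estimate masses for the color-sextet currents, which turn out not to be systematically heavier.

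## I. Introduction

A hybrid hadron carries an excitation of the gluon field in addition to its valence quarks. Among mesons such a state can reveal itself through exotic quantum numbers, as the $\eta_1(1855)$ may do [1]. Baryons have no exotic $J^P$, so a hybrid baryon must be recognized from its mass, its spin partners and its decays. The pattern of splittings is therefore as important as the overall mass scale.

Lattice QCD places the lightest hybrid baryons about 1.3 GeV above the ground states [2], and hybrid operators have been included in a preliminary charmed spectrum [3]. Light and triply heavy hybrid baryons have been studied with QCD sum rules [4] and constituent models [5]. Heavy-light hybrid mesons have been treated in heavy quark effective theory (HQET) [6]. The only sum-rule spectrum of singly charmed hybrid baryons known to us is that of Yang, Luo, Chen and Chen [7]. Their lightest state is a $\Sigma_{cg}(1/2^+)$ at $3.36^{+0.27}_{-0.26}$ GeV, with a spin partner at $5.51$ GeV. The first mass is low because of a hyperfine splitting of $2.16$ GeV, about twice the charm mass.

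In this paper we show that the operator product expansion (OPE) does not support such a splitting. We derive the correlators for all the currents of Ref. [7], and check the method against the heavy-meson calculation of Ball and Braun [8]. For the doublet in question we find

$$
\begin{aligned}
M_{\Sigma_{cg}(1/2^+)}&=3.9\pm0.6~\text{GeV},\\
M_{\Sigma_{cg}(3/2^+)}&=4.1\pm0.6~\text{GeV},\\
\Delta M&=0.3\pm0.2~\text{GeV}.
\end{aligned}\tag{1}
$$

The correlators are derived at a stated order of the OPE, while the numbers also rely on quark-hadron duality. The splitting depends little on the continuum threshold. The absolute masses depend on it strongly, and we do not claim to have reduced that uncertainty. All numbers follow by hand from the formulas below.

Section II sets up the currents. Sections III and IV treat the static limit and the $\mathcal O(1/m_Q)$ terms, and Sec. V discusses the results.

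## II. Currents and their color-spin factors

In the rest frame, each current consists of a diquark $q^{aT}\mathcal C\Gamma q^b$, a field strength $F^n_i$ and the static field $h_v^c$. The two color contractions are

$$
\bar 3_c:\ \epsilon_{abe}T^n_{ec},\qquad 6_c:\ \epsilon_{aec}T^n_{eb}+\epsilon_{bec}T^n_{ea}. \tag{2}
$$

We absorb the coupling into the gauge field. Positive parity corresponds to $F=B$, labelled $\varepsilon=+1$, and negative parity to $F=E$, labelled $\varepsilon=-1$.

The diquark spin $j_{qq}$ and the gluon spin are coupled to $j_l$, and then to the heavy spin. As in Ref. [7], $\Gamma=\gamma_5$ for $j_{qq}=0$. For $j_{qq}=1$ we take $\Gamma=\gamma^i$ if $j_l=1,2$, and $\Gamma=\gamma^0\gamma^i$ if $j_l=0$. Fermi statistics then fixes the flavor. This gives eight multiplets $[\text{flavor},\text{color},j_{qq},j_l]$ of each parity, with twenty-eight currents in all.

We depart from the printed currents of Ref. [7] in two respects:

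- Their sextet currents with $j_{qq}=1$ contract $\epsilon_{abe}$ with a symmetric pair, evidently a misprint. We use Eq. (2).
- Their $J=3/2$ currents for $j_l=2$ reduce to the spin-$3/2$ projection of $[3i\,d_i\,\boldsymbol\sigma\!\cdot\!\mathbf B+(\mathbf d\times\mathbf B)_i]h_v$, where $\mathbf d$ is the diquark. This contains the $j_l=1$ component $\frac52\mathbf d\times\mathbf B$. We use currents of pure $j_l$.

Let $T_Q,T_{qq},T_g$ be the color generators of the heavy quark, diquark and gluon. They sum to zero, so the Casimir operators give

| color | $t_g=T_Q\!\cdot\!T_g$ | $t_{qq}=T_Q\!\cdot\!T_{qq}$ | $T_{qq}\!\cdot\!T_g$ |
|---|---|---|---|
| $\bar3_c$ | $-3/2$ | $1/6$ | $-3/2$ |
| $6_c$ | $-1/2$ | $-5/6$ | $-5/2$ |

We consider diagonal correlators. In them each light quark carries half of $T_{qq}$ and half of $\mathbf S_{qq}$, so that

$$
\xi\equiv\sum_{q}(\mathbf S_q\!\cdot\!\mathbf S_g)(T_q\!\cdot\!T_g)=\tfrac12(T_{qq}\!\cdot\!T_g)(\mathbf S_{qq}\!\cdot\!\mathbf S_g). \tag{3}
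$$

Here $\mathbf S_{qq}\!\cdot\!\mathbf S_g=-2,-1,1$ for $j_{qq}=1$ and $j_l=0,1,2$, and it vanishes for $j_{qq}=0$.

## III. Sum rules in the static limit

### A. The two-point function

We work in Euclidean space with the currents on the time axis, a distance $\tau$ apart. The correlator $C(\tau)$ is then the Borel transform at $T=1/\tau$. We use $D=\partial-iA$, the spin-one matrices $(S_k)_{ij}=-i\epsilon_{kij}$, the adjoint generators $(T^c)^{ab}=-if^{cab}$, and

$$
g_0=\frac{4\alpha_s}{\pi},\quad g_4=\frac{\langle g_s^2GG\rangle}{96},\quad g_6=\frac{\langle g_s^3G^3\rangle}{576},\quad \chi=-\frac{\pi^2\langle\bar qq\rangle}{6}. \tag{4}
$$

The light quarks are massless and four-quark condensates are factorized. We keep the unit operator and the condensates through dimension six, each at the lowest order in $\alpha_s$ at which it occurs.

At this order no gluon attaches to the static line. The soft field $A_4$ vanishes on the axis in the fixed-point gauge, and $\langle A_4F_i\rangle$ vanishes there by rotational symmetry.

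On the axis, the standard quark propagator in a soft field [9] is

$$
S(\tau)=\frac{1}{2\pi^2\tau^3}\Big[\gamma_4\Big(1+\frac{\tau^2}{2}\,\mathbf S_q\!\cdot\!\mathbf B^cT^c\Big)+\chi\tau^3\Big]. \tag{5}
$$

The diquarks pair upper with upper and lower with lower Dirac components. Terms linear in $\chi$ therefore cancel, and without gluons the diquark correlator is proportional to $\tau^{-6}(1+\chi^2\tau^6)$.

We need two gluonic matrix elements. In Euclidean notation $\langle f^{abc}G^a_{\mu\nu}G^b_{\nu\rho}G^c_{\rho\mu}\rangle=-\langle g_s^3G^3\rangle$. This is shared equally among 24 ordered index triples, and $f^{abc}f^{abc}=24$. Since the Hermitian electric field is $E_i=iG_{4i}$, we obtain

$$
\langle F^a_iB^c_kF^b_j\rangle=\varepsilon g_6\,(S_k)_{ij}(T^c)^{ab}. \tag{6}
$$

Next, up to terms of order $\alpha_s^2\langle\bar qq\rangle^2$ we may set $D_\mu G_{\mu\nu}=0$. The Bianchi identity then gives

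$$
\langle (D_\lambda G_{\mu\nu})^2\rangle=-\langle G D^2G\rangle=2\langle g_s^3G^3\rangle .
$$

The derivatives of the self-dual and anti-self-dual fields lie in inequivalent $SO(4)$ representations, so the electric and magnetic parts are equal. Hence

$$
\langle(D_4\mathbf B)^2\rangle=\tfrac18\langle g_s^3G^3\rangle,\qquad \sum_k\langle(D_k\mathbf B)^2\rangle=\tfrac38\langle g_s^3G^3\rangle. \tag{7}
$$

Adding the free propagator to the Taylor expansion of the condensate gives

$$
\langle F^a_i(\tau)F^b_j(0)\rangle=\delta^{ab}\delta_{ij}\Big[\frac{g_0}{\tau^4}+\varepsilon\Big(g_4-\frac32g_6\tau^2\Big)\Big]. \tag{8}
$$

The condensate part agrees with the known expansion of the nonlocal gluon condensate [10].

Contracting the field in Eq. (5) with Eq. (6) adds $\varepsilon g_6\xi\tau^2/2$. For every current, therefore,

$$
C(\tau)=\frac{N}{\tau^6}\Big[\frac{g_0}{\tau^4}(1+\chi^2\tau^6)+\varepsilon g_4-\frac{\varepsilon}{2}(3-\xi)g_6\tau^2\Big], \tag{9}
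$$

where the normalization $N>0$ cancels in all masses. The spectral density is

$$
\rho(\omega)=Ng_0\Big[\frac{\omega^9}{9!}+\varepsilon c_4\frac{\omega^5}{5!}+c_6\frac{\omega^3}{3!}\Big],\qquad c_6=\chi^2-\frac\varepsilon2(3-\xi)r, \tag{10}
$$

with $c_4=g_4/g_0$ and $r=g_6/g_0$.

The color of the diquark enters only through $\xi$. In particular, $[6_f,6_c,0,1]$ and $[\bar3_f,\bar3_c,0,1]$ have proportional correlators. We thus find no support for the statement in Ref. [7] that the sextet correlators lead to much larger masses.

### B. Numerical analysis

To make the comparison direct we use the inputs of Ref. [7]:

- $\alpha_s=0.31$ and $\langle\bar qq\rangle=-(0.24~\text{GeV})^3$;
- $\langle\alpha_sGG\rangle=0.0635~\text{GeV}^4$ and $\langle g_s^3G^3\rangle=0.521~\text{GeV}^6$.

In GeV units these give $g_0=0.3947$, $c_4=0.02106$, $r=2.290\times10^{-3}$ and $\chi^2=5.171\times10^{-4}$.

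We fix the threshold $\omega_c$ with finite-energy sum rules [11]. A single state below $\omega_c$ requires

$$
\mathcal M_n\equiv\int_0^{\omega_c}\omega^n\rho\,d\omega=f^2\bar\Lambda^n,\qquad n=0,1,2 .
$$

Thus $\mathcal M_0\mathcal M_2=\mathcal M_1^2$. Any positive spectrum obeys this relation with $\geq$, so the condition selects the lowest admissible threshold.

For positive parity put $P=\omega_c^4/(3024c_4)$ and $U=-20c_6/(c_4\omega_c^2)$. Then

$$
\mathcal M_n\propto\omega_c^{6+n}\Big[\frac{P}{10+n}+\frac1{6+n}-\frac U{4+n}\Big], \tag{11}
$$

and the condition reads

$$
U^2-\Big(\frac{95}{84}+\frac{15}{22}P\Big)U+\frac{25}{98}+\frac{115}{462}P+\frac{5}{121}P^2=0. \tag{12}
$$

We take the smaller root, for which $\mathcal M_0>0$.

For $[6_f,\bar3_c,1,1]$ we have $\xi=3/4$, and the solution is $P=0.500$, $U=0.346$. This gives

$$
\omega_c=2.376~\text{GeV},\qquad \bar\Lambda=\mathcal M_1/\mathcal M_0=2.174~\text{GeV}. \tag{13}
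$$

The other multiplets are listed in Table III.

The solution exists because $c_6<0$. It would disappear for the much smaller original estimate of $\langle g_s^3G^3\rangle$ [12]. The dimension-six term cancels 33–44% of the other terms in $\mathcal M_0$, so the unknown dimension-eight gluon condensates could shift or remove the solution too. For this reason we examine a wide range of thresholds below.

We quote no mass for $[\bar3_f,6_c,1,0]$, where $\xi=5/2$ and $c_6$ nearly vanishes. Nor do we quote negative-parity masses. For $\varepsilon=-1$ and $\xi\le0$ the density (10) is positive everywhere, so the condition has no solution.

## IV. Sum rules at order $1/m_Q$

With $\boldsymbol\pi=-i\mathbf D$ and $\mathcal S=\boldsymbol\sigma\cdot\mathbf B^cT_Q^c$ acting on the heavy quark, the mass is

$$
M=m_c+\bar\Lambda+\frac{\mu_\pi^2-C_{mag}\langle\mathcal S\rangle}{2m_c},\qquad\mu_\pi^2=\langle\boldsymbol\pi^2\rangle. \tag{14}
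$$

We insert each operator at the origin and place the currents at $\tau_1$ and $-\tau_2$, with $\tau=\tau_1+\tau_2$.

### A. Kinetic energy

The insertion of $\boldsymbol\pi^2$ acts as $-\nabla^2$ on the spatial separation $\mathbf x$ of the light propagators. Displacing the static line also produces electric fields. Through dimension six these enter only through $\langle FEF\rangle$, which vanishes by parity.

Off the axis, the chirality-conserving part of the quark propagator is

$$
\frac{\gamma_4}{2\pi^2}\Big[\frac{\tau+i\gamma_5\boldsymbol\Sigma\cdot\mathbf x}{x^4}+\frac{\tau\,\boldsymbol\Sigma\cdot\mathbf B+i\gamma_5\,\mathbf x\cdot\mathbf B}{4x^2}\Big], \tag{15}
$$

where $\boldsymbol\Sigma=2\mathbf S_q$ and $x^2=\tau^2+\mathbf x^2$. Let $\eta$ be the product of the two quark chiralities, equal to $-1$ for $\Gamma=\gamma^i$ and $+1$ otherwise. At $\mathbf x=0$, the operator $-\nabla^2$ acts as follows.

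- It multiplies the product of two free quark propagators by $k/\tau^2$, where $k=24+2\eta\,\boldsymbol\Sigma_1\!\cdot\!\boldsymbol\Sigma_2$. Thus $k=18,22,26$ for $\Gamma=\gamma_5,\gamma^i,\gamma^0\gamma^i$.
- It multiplies the term linear in $\mathbf B$ by $(18+2\eta)/\tau^2$. This equals $(k-6)/\tau^2$ for $j_{qq}=1$, and the term is absent for $j_{qq}=0$.
- It multiplies the free gluon correlator, which is harmonic, by $20/\tau^2$.
- It turns the nonlocal gluon condensate into $9\varepsilon g_6$, by Eq. (7).

Cross terms between quark and gluon vanish by parity. The coefficient of $\varepsilon g_6$ is $9-\frac32k+\frac12(k-6)\xi$, which factorizes. The sum is

$$
C_K=\frac{N}{\tau^8}\Big[(k+20)\frac{g_0}{\tau^4}+20g_0\chi^2\tau^2+\varepsilon kg_4-\frac\varepsilon2(k-6)(3-\xi)g_6\tau^2\Big]. \tag{16}
$$

### B. Chromomagnetic interaction

**The gluon in a constant field.** In the background Feynman gauge, the spatial fluctuations of the gauge field have propagator $(-D_4^2+\boldsymbol\pi^2-2\mathbf S\cdot\mathbf B)^{-1}$. The temporal one has the same propagator without the spin term.

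Use $[\pi_i,\pi_j]=iG_{ij}$ and put $K=e^{-\tau^2/4s}/(4\pi s)^2$. Between two points on the axis, to first order in the field,

$$
\pi_i\,e^{-s(\boldsymbol\pi^2-D_4^2)}\,\pi_j\ \to\ K\Big(\frac{\delta_{ij}}{2s}-\frac i2G_{ij}\Big). \tag{17}
$$

The fluctuating field strengths are $\delta B=(\mathbf S\cdot\boldsymbol\pi)\delta A$ and $\delta G_{4i}=D_4\delta A_i-D_i\delta A_4$. With $S_iS_kS_i=S_k$ we find

$$
\begin{aligned}
\langle BB\rangle&=g_s^2\!\int\! ds\,K\Big(\frac1s+\frac32\mathbf S\cdot\mathbf B\Big),\\
\langle EE\rangle&=g_s^2\!\int\! ds\Big[\partial_\tau^2K\,(1+2s\,\mathbf S\cdot\mathbf B)-K\Big(\frac1{2s}+\frac12\mathbf S\cdot\mathbf B\Big)\Big].
\end{aligned}
$$

The integrals are $\int K\,ds=1/(4\pi^2\tau^2)$, $\int K\,ds/s=1/(\pi^2\tau^4)$ and $\int s\,\partial_\tau^2K\,ds=1/(8\pi^2\tau^2)$. Therefore

$$
\langle FF\rangle=\frac{g_0}{\tau^4}\big[1+\kappa\,\tau^2\,\mathbf S_g\!\cdot\!\mathbf B^cT^c\big],\qquad\kappa=\frac{2+\varepsilon}{8}. \tag{18}
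$$

**The perturbative term.** When the inserted $B^c_k(0)$ is contracted with a quark or gluon line, it acts as the dipole field

$$
A^c_j\,dx_j=\frac{g_0}{2}\,\frac{\epsilon_{kij}x_i\,dx_j}{x^4}. \tag{19}
$$

We send the insertion to infinity by the inversion $x\to x/x^2$, a familiar device in massless perturbation theory [13]. Equation (19) becomes $\frac12g_0\epsilon_{kij}x_i\,dx_j$, a constant magnetic field of strength $g_0$. The commutator part of the inserted field falls off faster at infinity and drops out.

The massless Dirac equation and the classical Yang–Mills equations are conformally covariant. The gauge fixing is not, but this has no effect. A change of gauge adds terms containing $\langle\theta F_i\rangle$, with $\theta$ a rotational scalar, and these vanish on the axis.

The inversion preserves the axis, commutes with rotations, and puts the two currents a distance $\tau/(\tau_1\tau_2)$ apart. Hence the relative corrections in Eqs. (5) and (18) give the perturbative three-point functions under the substitution

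$$
\tau^2B^c_k\ \to\ g_0\,\frac{\tau^2}{\tau_1^2\tau_2^2}. \tag{20}
$$

In particular,

$$
\langle F(\tau_1)B^c_k(0)F(-\tau_2)\rangle=\frac{\kappa g_0^2}{\tau^2\tau_1^2\tau_2^2}\,S_kT^c. \tag{21}
$$

This passes two checks. For $F=B$ it has the required Bose symmetry. The ratio $3:1$ of the two values of $\kappa$ is exactly what makes the tree-level correlator of three self-dual fields vanish.

**Condensate terms.** A soft inserted field replaces $B^c_k$ by $g_4$ in Eqs. (5) and (18). For a soft field at an end point, take $\tau_2\gg\tau_1$ in Eq. (21). It factorizes as $(\kappa g_0/\tau_1^2)(g_0/\tau_2^4)$, and the second factor is to be replaced by $\varepsilon g_4$. Three soft fields give Eq. (6).

A condensate spinor $q_0$ in the field (19) is shifted by $\delta q$, where $-\partial^2\delta q=\frac12\sigma_{\mu\nu}G_{\mu\nu}q_0$. The dipole potential is a curl of $1/(4\pi^2x^2)=-\partial^2[-\ln x^2/(16\pi^2)]$. Taking two curls of the logarithm gives, on the axis,

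$$
\delta q=\frac{g_0}{2\tau_1^2}\,S_kT^cq_0 .
$$

Together with the shift at the other end, this multiplies $\chi$ by $\frac12g_0(\tau_1^{-2}+\tau_2^{-2})S_kT^c$.

For the comparisons below we also record the mixed condensate $\langle g_s\bar q\sigma Gq\rangle=m_0^2\langle\bar qq\rangle$. Its magnetic half multiplies $\chi$ by $\frac18m_0^2S_kT^c$.

**Check with heavy mesons.** For a pseudoscalar meson $(\boldsymbol\sigma\cdot\mathbf S_q)(T_Q\cdot T_q)=2$. The rules above give

$$
C_S^{\rm meson}=\frac{3}{\pi^2\tau^3}\Big[\frac{g_0\tau^2}{\tau_1^2\tau_2^2}+g_4\tau^2+\chi\tau^3\Big(\frac{g_0}{\tau_1^2}+\frac{g_0}{\tau_2^2}+\frac{m_0^2}4\Big)\Big]. \tag{22}
$$

All four terms agree with the double Laplace transform of $6\rho_\Sigma$ in Eq. (3.10) of Ref. [8]. The factor 6 is the $2d_M$ of their normalization.

**Result.** Collecting the contractions in which the valence gluon runs from one current to the other, we obtain

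$$
C_S=\frac N{\tau^6}\,\boldsymbol\sigma\cdot\big(t_g\,\mathbf S_g\,I_g+t_{qq}\,\mathbf S_{qq}\,I_q\big), \tag{23}
$$

$$
\begin{aligned}
I_g&=\kappa g_0\Big[\frac{g_0(1+\chi^2\tau^6)}{\tau^2\tau_1^2\tau_2^2}+g_4\Big(\frac1{\tau^2}+\frac\varepsilon{\tau_1^2}+\frac\varepsilon{\tau_2^2}\Big)\Big]+\varepsilon g_6,\\
I_q&=\frac{g_0}4\Big[\frac{g_0+\varepsilon g_4\tau^4}{\tau^2\tau_1^2\tau_2^2}+\frac{g_4}{\tau^2}+g_0\chi^2\tau^2\Big(\frac1{\tau_1^2}+\frac1{\tau_2^2}\Big)\Big].
\end{aligned}\tag{24}
$$

The same two functions serve for every doublet of a given parity.

### C. Transitions to ordinary baryons

One class of contractions remains. The inserted field can pair with the gluon of one current, while the gluon of the other current ends on a light quark. The three quarks then pass through an ordinary color-singlet configuration. This requires $F=B$, color $\bar3_c$ and $j_l=j_{qq}$. It therefore happens only for $[6_f,\bar3_c,1,1]$, the doublet that Ref. [7] finds lightest.

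That doublet has the quantum numbers of $(\Sigma_c,\Sigma_c^*)$. Quark-gluon currents are known to couple to ordinary ground states [14], and $\mathcal S$ is known to mix hybrids with ordinary hadrons [15].

Let $J_0$ be the ordinary current with the same diquark, and let $C_{00}$ and $C_{10}$ be its correlators with itself and with the hybrid current $J_1$. The normalized color-spin state of $J_1$ is $\sqrt{3/8}\;T_Q^cS_{qq,k}|J_0\rangle\otimes|c,k\rangle$. Using $T_Q^2=4/3$ and $T_q\cdot T_Q=-2/3$ in $|J_0\rangle$, the remaining contractions are

$$
C_S^{\rm tr}=y\,[\mathcal D(\tau_1)+\mathcal D(\tau_2)]\,C_{10}(\tau), \tag{25}
$$

where $y=\sqrt{2/3}\;\boldsymbol\sigma\cdot\mathbf j_l$, $\mathcal D(t)=g_0/t^4+g_4$, and

$$
C_{10}=-\sqrt{\frac23}\,\frac N{\tau^6}\Big[\frac{g_4\tau^2}2+\frac{m_0^2\chi^2\tau^6}8+\mathcal O(\alpha_s)\Big]. \tag{26}
$$

At $\tau_1=\tau_2$ the terms in $g_0$ carry the large factor $2\cdot2^4=32$. Yet their double spectral density is proportional to $|\omega_1-\omega_2|^3$. It vanishes on the diagonal, where an expectation value resides.

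We remove the transitions by orthogonalizing the currents, as in the variational method [16]:

$$
J_\perp=J_1-cJ_0,\qquad c=C_{10}(\tau)/C_{00}(\tau). \tag{27}
$$

At large $\tau$, $c$ tends to the ratio of the ground-state couplings, so $J_\perp$ decouples from the ground state.

At lowest order, the three-point functions with one ordinary current are $y\mathcal D(\tau_1)C_{00}$ and $y\mathcal D(\tau_2)C_{00}$. Multiplied by $-c$, they cancel Eq. (25) identically, including the $\mathcal O(\alpha_s)$ part of $C_{10}$. Every other change in $C$, $C_K$ and $C_S$ is of higher order in $\alpha_s$ or of dimension at least eight. Equations (9), (16) and (23) are therefore the correlators of $J_\perp$.

### D. Comparison with the earlier calculation

Table I compares the spectral densities for $[6_f,\bar3_c,1,1]$ with $J=1/2$, at $\tau_1=\tau_2$. The first row fixes $N=48/\pi^4$.

**Table I.** Coefficients in the spectral densities. Entries in square brackets come from Eq. (25), with $\mathcal D=g_0/t^4$ and the two condensate terms of Eq. (26). The second term is misprinted with $\omega^9$ in Ref. [7].

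| correlator | term | Ref. [7] | this work |
|---|---|---|---|
| $C$ | $\alpha_s\omega^9/\pi^5$ | $1/1890$ | $1/1890$ |
| | $\langle g_s^2GG\rangle\omega^5/\pi^4$ | $1/240$ | $1/240$ |
| | $\alpha_s\langle\bar qq\rangle^2\omega^3/\pi$ | $8/9$ | $8/9$ |
| | $\langle g_s^3G^3\rangle\omega^3/\pi^4$ | $-1/192$ | $-1/64$ |
| $C_K$ | $\alpha_s\omega^{11}/\pi^5$ | $1/4950$ | $1/4950$ |
| | $\langle g_s^2GG\rangle\omega^7/\pi^4$ | $11/5040$ | $11/5040$ |
| | $\alpha_s\langle\bar qq\rangle^2\omega^5/\pi$ | $8/9$ | $8/9$ |
| | $\langle g_s^3G^3\rangle\omega^5/\pi^4$ | $-1/1920$ | $-1/80$ |
| $C_S$ | $\alpha_s^2\omega^{11}/\pi^6$ | absent | $1/6237$ |
| | $\langle g_s^3G^3\rangle\omega^5/\pi^4$ | $1/960$ | $1/960$ |
| | $\alpha_s\langle g_s^2GG\rangle\omega^7/\pi^5$ | $4075/120960$ | $(209+[1024])/120960$ |
| | $\alpha_sm_0^2\langle\bar qq\rangle^2\omega^3/\pi$ | $-511/108$ | $(-1+[512])/108$ |

Six further coefficients agree, and the entry $1/960$ confirms that the sign conventions for $\langle g_s^3G^3\rangle$ coincide. The two triple-gluon terms that differ both involve the nonlocal expansion (8).

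The last row is of dimension eight and is shown as a diagnostic. The number $511=512-1$ shows that Ref. [7] includes the transitions (25), and that they make up almost all of this term. Our overall sign is the one confirmed by Eq. (22).

The numerical result of Ref. [7] is dominated by its $\alpha_s\langle g_s^2GG\rangle$ term. That coefficient is 19 times ours, and still 3.3 times ours when the transitions are included. We could not trace this remaining excess. The ratio of our two bracketed entries is fixed by the same two condensate terms that were checked in Eq. (22).

To isolate the effect of $C_S$, keep the values of Ref. [7] for everything else:

- $\bar\Lambda=2.46$ GeV, $\mu_\pi^2=2.72~\text{GeV}^2$, and $f=0.079$ in GeV units;
- $\omega_c=2.95$ GeV and $T=0.385$ GeV;
- $m_c=1.10$ GeV and $C_{mag}=1.11$.

With $L_n=\int_0^{\omega_c}d\omega\,\omega^{n-1}e^{-\omega/T}/(n-1)!$, Eq. (23) gives

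$$
f^2e^{-\bar\Lambda/T}\langle\mathcal S\rangle=Ng_0\Big[g_0\Big(\frac{25}3L_{12}+\frac{209}{48}c_4L_8+\frac{26}3\chi^2L_6\Big)+\frac32rL_6\Big]. \tag{28}
$$

In GeV units $L_6=2.53\times10^{-3}$, $L_8=2.41\times10^{-4}$ and $L_{12}=9.5\times10^{-7}$. We find $\langle\mathcal S\rangle=0.46~\text{GeV}^2$ in place of $2.87~\text{GeV}^2$. The splitting becomes $0.35$ GeV and the $1/2^+$ mass becomes $4.6$ GeV. The small splitting thus does not depend on our way of fixing $\omega_c$.

The new value also respects the inequality $\mu_\pi^2-\langle\mathcal S\rangle=\langle(\boldsymbol\sigma\cdot\boldsymbol\pi)^2\rangle\ge0$ [17]. The central values of Ref. [7] slightly violate it.

### E. Masses and splittings

We now use the finite-energy sum rules throughout. Integrating the double spectral density over the duality region replaces

$$
\tau^{-n}\tau_1^{-l}\tau_2^{-m}\ \to\ \nu_{lm}\,\frac{\omega_c^{n+l+m}}{(n+l+m)!}. \tag{29}
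$$

For the square $\omega_{1,2}<\omega_c$ [8] one has $\nu_{lm}=\binom{l+m}{l}$. For the triangle $\omega_1+\omega_2<2\omega_c$ [18] one has $\nu_{lm}=2^{l+m}$. We take the square for central values and use the triangle to estimate the error.

Define $e_1=\omega_c^6/665280$, $e_2=c_4\omega_c^2/56$ and $Z=\omega_c^4/5040+c_4+30c_6/\omega_c^2$. Dividing by $\mathcal M_0$, we obtain for positive parity

$$
\begin{aligned}
Z\mu_\pi^2&=(k+20)e_1+ke_2+20\chi^2-\tfrac12(k-6)(3-\xi)r,\\
Z\bar I_g&=\tfrac38g_0\,(6e_1+3e_2+6\chi^2)+r,\\
Z\bar I_q&=\tfrac14g_0\,(6e_1+7e_2+2\chi^2).
\end{aligned}\tag{30}
$$

For the triangle, the coefficients $(6,3,6)$ become $(16,9,16)$ and $(6,7,2)$ become $(16,17,8)$.

Within a doublet, $\mathbf S_g\to\mathbf j_l$ if $j_{qq}=0$, and $\mathbf S_g,\mathbf S_{qq}\to\mathbf j_l/2$ if $j_{qq}=1$. Hence $\langle\mathcal S\rangle=-\lambda\,\boldsymbol\sigma\cdot\mathbf j_l$, with

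$$
\lambda=\begin{cases}
\frac32\bar I_g & \bar3_c,\ j_{qq}=0,\\
\frac34\bar I_g-\frac1{12}\bar I_q & \bar3_c,\ j_{qq}=1,\\
\frac12\bar I_g & 6_c,\ j_{qq}=0,\\
\frac14\bar I_g+\frac5{12}\bar I_q & 6_c,\ j_{qq}=1.
\end{cases}\tag{31}
$$

Here $\boldsymbol\sigma\cdot\mathbf j_l=-(j_l+1)$ for the lower spin and $j_l$ for the higher spin. The splitting is $\Delta M=(2j_l+1)C_{mag}\lambda/(2m_c)$.

Equation (30) shows term by term that $9\bar I_g>\bar I_q>0$ whenever $Z>0$. Thus **$\lambda>0$ in all six positive-parity doublets**, for both duality regions and for any threshold with a positive residue.

For $[6_f,\bar3_c,1,1]$ at the threshold (13), $Z=0.01644~\text{GeV}^4$. In GeV$^2$ we then have $\mu_\pi^2=1.65$, $\bar I_g=0.239$, $\bar I_q=0.105$ and $\lambda=0.171$. Therefore

$$
M_{\Sigma_{cg}(1/2^+)}=(1.10+2.17+0.75-0.17)~\text{GeV}=3.85~\text{GeV}. \tag{32}
$$

**Table II.** Threshold dependence for $[6_f,\bar3_c,1,1]$, in GeV units. Parentheses give the result for the triangle.

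| $\omega_c$ | $\bar\Lambda$ | $\mu_\pi^2$ | $M_{1/2^+}$ | $\Delta M$ |
|---|---|---|---|---|
| 2.13 | 2.01 | 1.08 | 3.37 | 0.34 (0.57) |
| 2.38 | 2.17 | 1.65 | 3.85 | 0.26 (0.45) |
| 2.63 | 2.37 | 2.18 | 4.32 | 0.22 (0.40) |
| 2.95 | 2.65 | 2.85 | 4.92 | 0.19 (0.37) |

The mass error in Eq. (1) combines the following estimates in quadrature:

- $0.5$ GeV from varying $\omega_c$ by $\pm0.25$ GeV, the same variation as in Ref. [7];
- $0.25$ GeV from the condensate errors quoted there;
- $0.16$ GeV for $1/m_c^2$ terms, estimated by expanding $(m_c^2+\mu_\pi^2)^{1/2}$;
- $0.13$ GeV from the duality region.

The error of $\Delta M$ comes mainly from the duality region.

Omitting the subtraction (27) would add the $g_0g_4$ term of Eq. (25). This raises $\Delta M$ by only $0.05$ GeV for the square, but by $0.8$ GeV for the triangle. The subtraction is what makes the two regions compatible.

**Table III.** Positive-parity nonstrange states, in GeV units. The masses are uncertain by at least $0.6$ GeV and the splittings by about a factor of two. Parentheses give the result for the triangle.

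| multiplet | $\xi$ | $\omega_c$ | $\bar\Lambda$ | $\mu_\pi^2$ | $J^P$ | masses | $\Delta M$ | $\Delta M$ in [7] |
|---|---|---|---|---|---|---|---|---|
| $[6_f,\bar3_c,1,0]$ | $3/2$ | 1.87 | 1.71 | 1.00 | $\frac12^+$ | 3.26 | – | – |
| $[6_f,\bar3_c,1,1]$ | $3/4$ | 2.38 | 2.17 | 1.65 | $\frac12^+,\frac32^+$ | 3.85, 4.11 | 0.26 (0.45) | 2.16 |
| $[6_f,\bar3_c,1,2]$ | $-3/4$ | 3.00 | 2.76 | 2.53 | $\frac32^+,\frac52^+$ | 4.78, 5.16 | 0.38 (0.75) | $-1.39$ |
| $[\bar3_f,\bar3_c,0,1]$ | $0$ | 2.73 | 2.51 | 2.12 | $\frac12^+,\frac32^+$ | 4.23, 4.74 | 0.51 (0.97) | 0.62 |
| $[6_f,6_c,0,1]$ | $0$ | 2.73 | 2.51 | 2.12 | $\frac12^+,\frac32^+$ | 4.46, 4.63 | 0.17 (0.32) | – |
| $[\bar3_f,6_c,1,1]$ | $5/4$ | 2.06 | 1.88 | 1.30 | $\frac12^+,\frac32^+$ | 3.47, 3.62 | 0.15 (0.30) | – |
| $[\bar3_f,6_c,1,2]$ | $-5/4$ | 3.15 | 2.90 | 2.77 | $\frac32^+,\frac52^+$ | 5.10, 5.36 | 0.27 (0.62) | – |

## V. Discussion and conclusion

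Equations (9), (16) and (23) give the three correlators through dimension six for all twenty-eight currents. They change the picture of Ref. [7] in three ways:

1. The $j_l=1$ $\Sigma_{cg}$ doublet is split by a few hundred MeV rather than 2 GeV, and its $3/2^+$ member comes down by 1.4 GeV. The doublet lies near $M_{\Sigma_c}+1.3$ GeV, the scale suggested by lattice QCD [2].
2. The inverted ordering of the $j_l=2$ doublet disappears.
3. Color-sextet currents cannot be discarded. One of them gives the lightest $\Lambda_{cg}$ doublet in Table III.

The spacings between multiplets are much less certain than the splittings within them. With thresholds fixed by Eq. (12), the lightest state in Table III is the $j_l=0$ singlet, at $3.3\pm0.6$ GeV. It is a different state from the one placed at 3.36 GeV in Ref. [7]. With a common threshold of 2.73 GeV, the static energies keep their order but span only 2.42–2.63 GeV, and the kinetic term can then reorder the charmed masses. We therefore regard the identity of the lightest state as tentative.

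We have also neglected mixing between multiplets with equal quantum numbers. In addition, the $1/m_c$ expansion is poor for the heaviest entries, where $\mu_\pi^2$ is about $2m_c^2$.

We have not calculated strange-quark mass corrections. If the flavor shifts equal the observed ground-state ones, $0.12$ GeV per strange quark, the $1/2^+$ partners of Eq. (1) lie near $4.0$ GeV for $\Xi'_{cg}$ and $4.1$ GeV for $\Omega_{cg}$.

The $ND^{(*)}$ channels proposed in Ref. [7] remain open. Heavy-quark symmetry [19] offers a way to tell the two low $\Sigma_{cg}(1/2^+)$ states apart. Apart from phase space, the $j_l=0$ state decays to $\Sigma_c\pi$ and $\Sigma_c^*\pi$ in the ratio $1:2$, and its decay to $\Lambda_c\pi$ is forbidden. For the $j_l=1$ state the ratio is $2:1$ and $\Lambda_c\pi$ is allowed. A candidate of the second kind should have a $3/2^+$ partner within about half a GeV.
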